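\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm i}

\title[Linear response without hyperbolicity]
{Linear response and backpropagation in finite networks without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the chaotic hypothesis for smooth, deterministic, finite-dimensional systems which may have critical points and sinks. The system has $N$ circle-valued nodes on an expander graph, an arbitrary smooth local dynamics, and a coupling with fixed random weights and large gain $K$. Outside a set of weights of probability $K^{-cN}$:
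\begin{enumerate}
\item smooth ensembles approach one steady state and stay exponentially close to it for a time exponential in $N$;
\item this state is $C^\infty$ in the parameters, with bounds independent of $N$, so time averages follow a smooth response curve up to an error exponentially small in $N$;
\item although the Jacobian matrices explode, conventional backpropagation averaged over orbits computes the slope of this curve at polynomial cost.
\end{enumerate}
The error in (b) is optimal up to the constant in the exponent. The proof splits the transfer operator according to the number of nodes on which a Fourier mode depends.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature review}

Linear response asks whether long-time averages are differentiable in the parameters of a dynamical system. The answer is yes for uniformly hyperbolic attractors \cite{Ruelle97} and for some partially hyperbolic systems \cite{Dolgopyat}. In the uniformly hyperbolic case, Ni's adjoint shadowing lemma \cite{Ni} extends backpropagation by replacing the exploding adjoint solution with a bounded one. Without hyperbolicity, differentiability fails already for the quadratic family \cite{Baladi}.

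Large systems are expected to behave better. This expectation is associated with the chaotic hypothesis of Gallavotti and Cohen \cite{GC}; see also \cite{Ruelle18}. Wormell and Gottwald \cite{WG} used stochastic reductions and simulations to argue that large mean-field systems can have an \emph{approximate} linear response, with fluctuations of order $N^{-1/2}$. They describe the emergence of response in high dimension as an open question. Section 7 of \cite{Ni} poses the corresponding computational problem: for a non-hyperbolic system, find the trend of the response curve with the least error, and compute its slope.

The rigorous results known to us for large systems assume expansion, hyperbolicity, or noise. Steady states of weakly coupled expanding lattices are constructed in \cite{BK,KL}. Linear response for mean-field limits is studied in \cite{ST,BLS,Maquera}. Finite expanding networks are controlled for long or infinite times in \cite{PST,ETT}, and noisy ones in \cite{TT}. Noise also yields linear response directly \cite{HM}, and it allows adjoint methods for unstable systems \cite{NiKernel}. For deterministic systems with folds, chaotic transients of exponential length have long been seen in simulations \cite{CK}.

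This paper solves the approximate response problem for a class of finite deterministic networks. It assumes no invariant cone, no expanding factor, no mixing, and no noise. To our knowledge, it is the first such result with an error exponentially small in the dimension. The statement must be approximate, since the class contains maps with sinks.

\subsection{Main results}\label{s:main}

Let $\T=\R/\Z$, and let $m$ be the Lebesgue measure on $\T^N$. Take a connected $(D-1)$-regular graph on $\{1,\dots,N\}$. Let $\cN(i)$ consist of $i$ and its neighbors, and let $\cN(A)=\bigcup_{i\in A}\cN(i)$. For a fixed $0<\eta\le 1/2$, assume that small sets expand:
\begin{equation}\label{e:expand}
 |\cN(A)|\ge \frac{2D+10}{3}\,|A| \quad\text{whenever } |A|\le\eta N.
\end{equation}
Random regular graphs of any fixed degree $d\ge16$ satisfy this with probability tending to one. Indeed, for each $\tau>0$ there is $\eta>0$ such that, with probability tending to one, every set $A$ with $|A|\le \eta N$ has at least $(d-2-\tau)|A|$ neighbors outside $A$ \cite[Theorem 4.16]{HLW}.

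A \emph{network} is a map $f:\T^N\to\T^N$ of the form
\begin{equation}\label{e:net}
 f_i(x)=h_i(x)+K\sum_{j\in\cN(i)}W_{ij}\,g(x_j) \mod 1 ,
\end{equation}
with the following ingredients.
\begin{itemize}
\item The function $g:\T\to\R$ is fixed and smooth, and its critical points are nondegenerate. An example is $\sin 2\pi x$.
\item The \emph{local dynamics} $h$ is arbitrary: each $h_i$ is a smooth $\T$-valued function of $(x_j)_{j\in\cN(i)}$, whose derivatives of order $r\ge1$ are bounded by fixed constants $B_r$.
\item The weights satisfy $b^{-1}\le|W_{ij}|\le b$ for $j\in\cN(i)$, and vanish otherwise. Probabilities refer to drawing the nonzero weights independently, with densities at most $b$. They are drawn once and do not change in time.
\end{itemize}
For constant $h$, this is a recurrent neural network with a periodic activation.

A \emph{family} is a local dynamics depending smoothly on $\gamma\in[-1,1]$, with derivatives in $(\gamma,x)$ of order $r\ge1$ bounded by $B_r$. Write $\delta=\partial/\partial\gamma$ and $X=\delta f$. All nodes may be perturbed at once. Bounded changes of $KW$ can be absorbed in $h$, so the gain and the weights are also allowed as parameters.

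Throughout, $c:=\eta/10$. The constants $C$ and $K_0$ depend only on $D,\eta,b,g$ and finitely many $B_r$. A constant $C_*$ may also depend on $K$, on orders of differentiation, and on all $B_r$. \emph{No constant depends on $N$, on the particular graph or weights, or on time.}

Write $\br{s}=1+|s|$, and $|n|=\max_j|n_j|$ for $n\in\Z^N$. We measure densities $\mu$ and real observables $\Phi$ by
\[
 \|\mu\|_r=\sup_n\frac{|\hat\mu(n)|}{w(n)\br{n}^r},\qquad
 [\Phi]_r=\sum_n\frac{|\hat\Phi(n)|\br{n}^r}{w(n)},\qquad
 w(n):=\prod_j\br{n_j}^{-4},
\]
and put $[\Phi]=[\Phi]_0$. The uniform density has $\|1\|_0=1$. For a fixed smooth function of finitely many nodes, or for a macroscopic average $N^{-1}\sum_i\varphi(x_i)$, the norm $[\Phi]_r$ does not depend on $N$. Let $\cL$ be the pushforward of measures by $f$, and let $\|\cdot\|_\TV$ be the total variation norm. We identify a density with its measure and write $\mu(\Phi)=\int\Phi\mu\,dm$.

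\begin{theorem}[linear response without hyperbolicity]\label{t:main}
There is $K_0$ such that the following holds for $K\ge K_0$. Each network $f$ has a real continuous function $\rho=\rho_f$ of integral one. Each local dynamics $h$ has a set of \emph{good} weights, of probability at least $1-K^{-cN}$, which is unchanged when constants are added to the $h_i$. They have these properties.
\begin{enumerate}
\item For all weights, every family, and every $p\ge0$, the function $\gamma\mapsto\rho(\Phi)$ is $C^p$ whenever $[\Phi]_p<\infty$, and
\[ |\delta^p\rho(\Phi)|\le C_*[\Phi]_p . \]
\item For good weights, every probability density $\mu$, and every $t\ge0$,
\begin{align*}
 |\mu(\Phi\circ f^t)-\rho(\Phi)|&\le\big(2K^{-4t}+tK^{-cN}\big)[\Phi]\,\|\mu\|_0,\\
 \|\cL^t\mu-\rho\|_\TV&\le\big(2^{N+1}K^{-4t}+tK^{-cN}\big)\|\mu\|_0 .
\end{align*}
\item For good weights and every $T\ge1$,
\[
 \int\Big|\frac1T\sum_{t=0}^{T-1}\Phi(f^tx)-\rho(\Phi)\Big|^2dm(x)
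 \le C[\Phi]^2\Big(\frac1T+TK^{-cN}\Big).
\]
\end{enumerate}
\end{theorem}

By (c), the average along one orbit of length $T\approx K^{cN/2}$ equals $\rho(\Phi)$ up to a root mean square error $O(K^{-cN/4})$. By (a), this value lies on a curve whose derivatives are bounded independently of $N$. One good $W$ serves every choice of the biases $h_i\mapsto h_i+\theta_i$. For a general family, Fubini's theorem shows that, with probability at least $1-K^{-cN/2}$, the weights are good for all $\gamma$ outside a set of measure $2K^{-cN/2}$.

We next compute the slope. Let $f_*$ be the Jacobian matrix and $f^*$ its transpose. Conventional backpropagation along the orbit $x_s=f^sx$ is
\[
 \nu_t=d\Phi(x_t),\qquad \nu_s=f^*(x_s)\,\nu_{s+1},\qquad
 G_t(x):=\sum_{s=1}^t\nu_s\cdot X(x_{s-1})=\delta(\Phi\circ f^t)(x).
\]
The covectors $\nu_s$ do not involve $X$, so one backward pass serves all parameters.

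\begin{theorem}[backpropagation without hyperbolicity]\label{t:back}
Let $K\ge K_0$, and consider a family at a value of $\gamma$ for which the weights are good.
\begin{enumerate}
\item The Jacobians explode: $\|(f^t)_*(x)\|\ge K^{t/2}$ outside a set of $x$ of measure $t^2K^{-cN}$.
\item The averaged gradient nevertheless approaches the response:
\[
 |m(G_t)-\delta\rho(\Phi)|\le C_*[\Phi]_1\big((1+t)K^{-4t}+K^{5t/4-cN}\big).
\]
\item Let $K^{-cN/2}\le\varepsilon\le1/2$. For a suitable $t=O(\log(1/\varepsilon))$, the mean of $G_t$ over $\lceil\varepsilon^{-3}\rceil$ independent uniform initial conditions estimates $\delta\rho(\Phi)$ with root mean square error at most $C_*[\Phi]_1\varepsilon$.
\end{enumerate}
\end{theorem}

Section~\ref{s:prep} splits the transfer operator into a sparse and a dense part. Section~\ref{s:sparse} shows that the sparse part contracts and gains regularity, which produces $\rho$ and its derivatives. Section~\ref{s:dense} shows that the dense part is exponentially small in total variation. Pushforward never increases this norm, so the error grows only linearly in time, whatever the dynamics does to it afterwards. This is why we never have to follow critical orbits. Section~\ref{s:proofs} proves the theorems and shows that the error is optimal. Section~\ref{s:future} states what remains open.

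\section{Preparations}\label{s:prep}

\subsection{Densities and observables}

Put $e(u)=\exp(2\pi\ii u)$ and $e_n(x)=e(n\cdot x)$. Let $\cB_r$ be the Banach space of coefficient sequences with $\|\mu\|_r<\infty$. Since $\sum_{n\in\Z}\br{n}^{-3}<2$, the elements of $\cB_0$ are continuous functions, and $\sup|\mu|\le2^N\|\mu\|_0$. From $\br{s+s'}\le\br{s}\br{s'}$ we get
\begin{equation}\label{e:peetre}
 w(n)\le \frac{w(n\pm n')}{w(n')},\qquad
 [\Phi\Psi]\le[\Phi][\Psi],\qquad
 \|\Phi\mu\|_0\le[\Phi]\,\|\mu\|_0 .
\end{equation}
Directly from the definitions,
\[
 |\mu(\Phi)|\le\|\mu\|_r[\Phi]_r,\qquad
 \sup|\Phi|\le[\Phi],\qquad
 \sum_i\sup|\partial_i\Phi|\le2\pi[\Phi].
\]
A derivative of $f_i$ in $(\gamma,x)$ of positive order is a smooth real function of $D$ coordinates. Hence its norm $[\,\cdot\,]$ is at most $C_*$.

\subsection{Sparse/dense decomposition}

Call $k\in\Z^N$ \emph{sparse} if its support has at most $\eta N$ elements, and \emph{dense} otherwise. Let $P$ be the projection onto the sparse Fourier modes. If $\Pi_i$ denotes averaging in $x_i$, then
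\[
 P=\sum_{|A|\le\eta N}\ \prod_{i\in A}(1-\Pi_i)\prod_{i\notin A}\Pi_i .
\]
So $P$ acts on measures with norm at most $3^N$. It commutes with translations, and $(P\mu)(\Phi)=\mu(P\Phi)$.

The \emph{sparse part} of $\cL$ is $Q:=P\cL$. Its matrix is
\[
 Q(k,n)=\int e_n\,e(-k\cdot f)\,dm\quad\text{for sparse }k,
\]
and zero for dense $k$. In particular, $Q$ preserves the integral. The \emph{dense part} is $(1-P)\cL$. Induction on $t$ gives
\begin{equation}\label{e:duhamel}
 \cL^t\mu-Q^t\mu=\sum_{s=0}^{t-1}\cL^{t-1-s}\,(1-P)\cL\,Q^s\mu .
\end{equation}

For a given $k$, we always write $A$ for its support, and
\[
 a_j=\sum_{i\in\cN(j)}W_{ij}k_i,\qquad M_j=\max_{i\in\cN(j)}|k_i| .
\]
The phase of $k$ depends only on the coordinates in $\cN(A)$, and it equals
\begin{equation}\label{e:phase}
 \phi:=k\cdot f=k\cdot h+K\sum_{j\in\cN(A)}a_j\,g(x_j).
\end{equation}

\section{The sparse part}\label{s:sparse}

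The estimates of this section hold for all weights. Fix a sparse $k\ne0$, and let
\[
 J=\{j\in\cN(A): |a_j|\ge M_j/2b\},\qquad \lambda_j=K|a_j| .
\]
Thus $J$ is the set of nodes at which the sum $a_j$ has no substantial cancellation.

\subsection{Expansion prevents cancellation}

The following is a multiplicative version of the restricted isometry property of expanders. The ordering argument comes from \cite{BGIKS}.

\begin{lemma}\label{l:expand}
If $K\ge4Db^3$, then $\prod_{j\in J}\lambda_j\ge\prod_{i\in A}(K|k_i|/2b)^{10}$.
\end{lemma}

\begin{proof}
Order $A$ so that $|k_i|$ is nonincreasing, and put
\[
 \ell_i=\log(K|k_i|/2b)\ge\log(2Db^2)>0 .
\]
Consider the pairs $(i,j)$ with $i\in A$ and $j\in\cN(i)$. Call a pair \emph{leading} if $i$ is the first element of $A\cap\cN(j)$, and \emph{secondary} otherwise.

An initial segment $A'$ of $A$ belongs to $D|A'|$ pairs, of which exactly $|\cN(A')|$ are leading. By \eqref{e:expand}, at most $\frac{D-10}{3}|A'|$ are secondary. Since $\ell_i$ is positive and nonincreasing, summation by parts gives
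\[
 \Sigma:=\sum_{(i,j)\text{ secondary}}\ell_i\le\frac{D-10}{3}\sum_{i\in A}\ell_i .
\]

Let $(i,j)$ be leading. If $j\in J$, then $\log\lambda_j\ge\ell_i$. If $j\notin J$, there is a secondary pair $(i',j)$ with $|k_{i'}|>|k_i|/(2Db^2)$, for otherwise
\[
 |a_j|\ge|k_i|/b-(D-1)b\,|k_i|/(2Db^2)\ge M_j/2b .
\]
In that case $\ell_i\le\ell_{i'}+\log(2Db^2)\le2\ell_{i'}$. Therefore
\[
 \sum_{j\in J}\log\lambda_j\ge\sum_{(i,j)\text{ leading}}\ell_i-2\Sigma
 =D\sum_{i\in A}\ell_i-3\Sigma\ge10\sum_{i\in A}\ell_i .\qedhere
\]
\end{proof}

\subsection{Stationary phase in many variables}

Each node of $J$ contributes the usual square root decay. We need a constant that is only exponential in $|J|$, although $h$ couples the variables.

\begin{lemma}\label{l:phase}
For $K\ge K_0$, the entry $Q(k,n)$ vanishes unless $n$ is supported in $\cN(A)$, and
\[
 |Q(k,n)|\le\prod_{j\in J}C\br{n_j}^2\lambda_j^{-1/2}.
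\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:phase}. For $j\in J$ we have $\lambda_j\ge KM_j/2b\ge1$, so
\[
 \partial_j\phi=Ka_j\big(g'(x_j)+\epsilon_j(x)\big),\qquad
 \epsilon_j=\frac1{Ka_j}\sum_{i\in\cN(j)}k_i\,\partial_jh_i .
\]
The function $\epsilon_j$ and its derivatives up to any fixed order are bounded by $C/K$. It depends only on the at most $D^2$ coordinates within distance two of $j$.

Put $Z_j=\lambda_j^{-1/2}\partial_j$ and $v_j=Z_j\phi$. For $j,j'\in J$, a derivative of $\partial_j\partial_{j'}\phi$ of bounded order is at most $C\min(\lambda_j,\lambda_{j'})\le C\sqrt{\lambda_j\lambda_{j'}}$. Hence all $Z$-derivatives of $v_j$ of positive bounded order are at most $C$. Next,
\[
 \Big(1-\frac{Z_j^2}{4\pi^2}\Big)e(-\phi)=q_j\,e(-\phi),\qquad
 q_j:=1+v_j^2+\frac{\ii}{2\pi}Z_jv_j .
\]
We have $|q_j|\ge1+v_j^2$. So $1/q_j$ and its $Z$-derivatives of bounded order are at most $C/(1+v_j^2)$.

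Integrate by parts with this identity once for each $j\in J$. Each step replaces the amplitude $\psi$ by $(1-Z_j^2/4\pi^2)(\psi/q_j)$, starting from $\psi=e_n$. Expand by the Leibniz rule. Each derivative falls on $e_n$ or on one of at most $D^2$ factors $1/q_{j'}$, and each such factor receives at most $2D^2$ derivatives. There are thus at most $C^{|J|}$ terms, and
\[
 |Q(k,n)|\le C^{|J|}\prod_{j\in J}\br{n_j}^2\int\prod_{j\in J}\frac1{1+v_j^2}\,dm .
\]

It remains to bound the integral. For some $c_0>0$, the circle is a finite union of arcs on each of which either $|g'|\ge c_0$ throughout or $|g''|\ge c_0$ throughout. Choose an arc for each $j\in J$; there are $C^{|J|}$ choices. On an arc of the first kind, $(1+v_j^2)^{-1}\le C/\lambda_j$ once $K$ is large.

Let $J'$ be the set of the other indices in $J$, and fix the coordinates outside $J'$. On the remaining box, consider the map
\[
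 (x_j)_{j\in J'}\longmapsto(s_j)_{j\in J'},\qquad s_j=g'(x_j)+\epsilon_j(x).
\]
In each row of its Jacobian, the diagonal entry has constant sign, and its modulus exceeds the sum of the moduli of the other entries by at least $c_0/2$. The same holds for averages of the Jacobian along segments, so the map is injective. By Gershgorin's theorem, its determinant has modulus at least $(c_0/2)^{|J'|}$. Since $v_j^2=\lambda_js_j^2$ and $\int_\R(1+\lambda s^2)^{-1}ds=\pi\lambda^{-1/2}$, a change of variables finishes the proof.
\end{proof}

\subsection{The steady state and its response}

\begin{proposition}\label{p:sparse}
For $K\ge K_0$, sparse $k\ne0$, and integers $p,r\ge0$,
\begin{align}
 \sum_n|Q(k,n)|\,w(n)&\le K^{-4|A|}\,w(k)\br{k}^{-1},\label{e:row}\\
 \sum_n|\delta^pQ(k,n)|\,w(n)\br{n}^r&\le C_*\,w(k)\br{k}^{p+r-1}.\label{e:rowder}
\end{align}
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:phase} and \ref{l:expand}, and because $|\cN(A)|\le D|A|$, the left side of \eqref{e:row} is at most
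\[
 C^{|\cN(A)|}\prod_{j\in J}\lambda_j^{-1/2}\le\prod_{i\in A}CK^{-5}\br{k_i}^{-5}.
\]
This gives \eqref{e:row} for large $K$.

For \eqref{e:rowder}, take $j\in\cN(A)$ and $s\in\{0,r\}$. Integration by parts gives
\[
 (-2\pi\ii n_j)^s\,\delta^pQ(k,n)=\int e_n\,\partial_j^s\delta^pe(-\phi)\,dm
 =\sum_{n'}\hat R(n')\,Q(k,n+n'),
\]
where $R=e(\phi)\,\partial_j^s\delta^pe(-\phi)$. The function $R$ is a fixed polynomial, of degree at most $p+s$, in derivatives of $\phi=\sum_{i\in A}k_if_i$. By \eqref{e:peetre}, $[R]\le C_*(|A||k|)^{p+r}$, and
\[
 \sum_n|n_j|^s|\delta^pQ(k,n)|\,w(n)\le[R]\sum_n|Q(k,n)|\,w(n).
\]
The only $n$ that contribute are supported in $\cN(A)$, so $\br{n}^r\le2^r(1+\sum_{j\in\cN(A)}|n_j|^r)$. Sum over $j$ and apply \eqref{e:row}. The factor $K^{-4|A|}$ absorbs the powers of $|A|$.
\end{proof}

The row $k=0$ of $Q$ simply reads off the integral. So \eqref{e:row} shows that $Q$ has norm at most one on $\cB_0$, and norm at most $K^{-4}$ on its subspace of mean zero. Define
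\[
 \sigma=Q1-1,\qquad \rho:=\lim_{t\to\infty}Q^t1=1+\sum_{t\ge0}Q^t\sigma .
\]
Then $\rho$ is real, $Q\rho=\rho$, and
\begin{equation}\label{e:conv}
 \|\rho\|_0=1,\qquad\|\rho-1\|_0\le K^{-4},\qquad
 \|Q^t\mu-\mu(1)\rho\|_0\le2K^{-4t}\|\mu\|_0 .
\end{equation}

\begin{lemma}\label{l:smooth}
The coefficients of $Q^t\sigma$ are smooth in $\gamma$, and
\[
 \|\delta^p(Q^t\sigma)\|_p\le C_*(1+t)^pK^{-4t},\qquad \|\delta(Q^t1)\|_0\le C_* .
\]
\end{lemma}

\begin{proof}
By \eqref{e:rowder}, $\delta^pQ$ maps $\cB_r$ to $\cB_{r+p-1}$, with a bound uniform in $\gamma$. Taylor's formula, with the bound for $\delta^{p+1}Q$, shows that $\gamma\mapsto Q$ is $C^p$ in the operator norm from $\cB_r$ to $\cB_{r+p}$. Hence we may differentiate products of $Q$ by the Leibniz rule.

The case $p=0$ says that $r$ applications of $Q$ take $\cB_r$ into $\cB_0$. There $Q$ contracts sequences of mean zero. So $\|Q^t\mu\|_r\le C_*K^{-4t}\|\mu\|_r$ for all $\mu\in\cB_r$ of mean zero.

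Now $\delta^p(Q^t\sigma)$ is a sum of $(1+t)^p$ products of the form
\[
 Q^{t_0}(\delta^{p_1}Q)\,Q^{t_1}\cdots(\delta^{p_l}Q)\,Q^{t_l}\,\delta^{p_0}\sigma,
\]
where $l\le p$, $\sum p_i=p$, and $\sum t_i=t-l$. Every power of $Q$ in this product acts on a sequence of mean zero. The index of the space rises by at most $p$ in total. So each product has $\cB_p$ norm at most $C_*K^{-4t}$.

Finally, $\delta Q$ is bounded on $\cB_0$ and its range has mean zero. The last bound follows from $\delta(Q^t1)=\sum_{s<t}Q^{t-1-s}(\delta Q)Q^s1$.
\end{proof}

\section{The dense part}\label{s:dense}

In this section $h$ is fixed, and $\E$ is the expectation over the weights. We define the \emph{leak} of $f$ as
\[
 \Xi:=\sum_nw(n)\,\|(1-P)\cL e_n\|_\TV,
 \quad\text{so that}\quad
 \|(1-P)\cL\mu\|_\TV\le\Xi\,\|\mu\|_0 .
\]
The densities that occur along the evolution depend on the weights. The leak controls all of them through the fixed functions $e_n$, so we need to average over one step only.

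\subsection{The Jacobian}

Put $\Delta=\det f_*$.

\begin{lemma}\label{l:det}
We have $\E\int|\Delta|^{-1/2}dm\le(CK^{-1/2})^N$.
\end{lemma}

\begin{proof}
Fix $x$ with $g'(x_j)\ne0$ for all $j$. Let $\Delta_j$ be the $j$-th leading principal minor of $f_*(x)$, with $\Delta_0=1$. Then $\Delta_j=KW_{jj}g'(x_j)\Delta_{j-1}+Y_j$, where neither $\Delta_{j-1}$ nor $Y_j$ involves $W_{jj}$. The bound on the density gives $\sup_z\E|W_{jj}-z|^{-1/2}\le C$. Hence
\[
 \E|\Delta_j|^{-1/2}\le C\big(K|g'(x_j)|\big)^{-1/2}\,\E|\Delta_{j-1}|^{-1/2}.
\]
Iterate and integrate in $x$. The function $|g'|^{-1/2}$ is integrable because the zeros of $g'$ are simple.
\end{proof}

\subsection{The leak is exponentially small}

The main step averages squared Fourier coefficients over the weights, in the spirit of the transversality method \cite{PS}.

\begin{proposition}\label{p:leak}
For $K\ge K_0$, we have $\E\,\Xi\le\frac12K^{-2cN}$.
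\end{proposition}

\begin{proof}
Let $S$ be the convolution with the product of the $N$ Fej\'er kernels of degree $L=\lceil K^{10N}\rceil$. Let $\chi$ be the indicator of the set where $\prod_j|g'(x_j)|\ge K^{-\eta N/2}$. It does not depend on the weights. Let $\psi=\zeta(\Delta)$, where $\zeta:\R\to[0,1]$ is a fixed smooth function which is zero on $[-1,1]$ and one outside $[-2,2]$. Write
\begin{equation}\label{e:four}
 \cL e_n=S\cL(\chi e_n)+S\cL((1-\chi)e_n)+(1-S)\cL((1-\psi)e_n)+(1-S)\cL(\psi e_n).
\end{equation}

\emph{The two cutoffs.} Markov's inequality and Lemma~\ref{l:det} give
\[
 m(1-\chi)\le C^NK^{-\eta N/4},\qquad \E\,m(1-\psi)\le\sqrt2\,(CK^{-1/2})^N .
\]
Up to a factor two, these bound the total variation of the second and third terms of \eqref{e:four}.

\emph{Very high frequencies.} Let $V_i$ be the $i$-th column of $f_*^{-1}$. For every smooth $\varphi$, we have $(\partial_i\varphi)\circ f=V_i\cdot\nabla(\varphi\circ f)$ on the support of $\psi$. Integration by parts gives
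\[
 \partial_i\cL(\psi e_n)=\cL\big(\operatorname{div}(\psi e_nV_i)\big).
\]
By Hadamard's inequality, all minors of $f_*$ and their first derivatives are at most $(CK)^N$. Since $|\Delta|\ge1$ on the support of $\psi$, Cramer's rule gives
\[
 \sum_i\|\partial_i\cL(\psi e_n)\|_\TV\le N^2(CK)^{2N}\br{n}\le K^{3N}\br{n}.
\]
The first absolute moment of the Fej\'er kernel is at most $CL^{-1/2}$. So the fourth term of \eqref{e:four} has total variation at most $CK^{-2N}\br{n}$.

\emph{The main term.} Fix a dense $k$, and put $B=\cN(A)$, so that $|B|>\eta N$. Let $\omega$ be the pushforward of the complex measure $\chi e_ne(-k\cdot h)\,m$ under the map
\[
 \T^N\to\R^B,\qquad x\mapsto(g(x_j))_{j\in B}.
\]
The measure $\omega$ does not depend on the weights. By \eqref{e:phase},
\[
 \widehat{\cL(\chi e_n)}(k)=\hat\omega\big((Ka_j)_{j\in B}\big).
\]
Each value of $g$ has at most $C$ preimages. Moreover, $\prod_{j\in B}|g'(x_j)|\ge C^{-N}K^{-\eta N/2}$ wherever $\chi=1$. So $\omega$ has a density of modulus at most $C^NK^{\eta N/2}$. Its total variation is at most one, and hence $\|\omega\|_{L^2}^2\le C^NK^{\eta N/2}$.

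The variables $Ka_j$, $j\in B$, are independent, since they use different columns of $W$. The density of $Ka_j$ is at most $b/(KM_j)$. Plancherel's theorem on $\R^B$ now yields
\[
 \E\big|\widehat{\cL(\chi e_n)}(k)\big|^2\le\|\omega\|_{L^2}^2\prod_{j\in B}\frac b{KM_j}
 \le C^NK^{-\eta N/2}\prod_{j=1}^N\frac1{\max(1,M_j)} .
\]
Sum over the dense $k$ with $|k|\le L$, using Lemma~\ref{l:count} of the appendix. The multipliers of $S$ lie in $[0,1]$, so
\[
 \E\|(1-P)S\cL(\chi e_n)\|_{L^2}^2\le C^NK^{-\eta N/2}\log K .
\]

\emph{Conclusion.} On $\T^N$, the $L^2$ norm dominates the total variation. For the other three terms of \eqref{e:four}, use $\|1-P\|\le1+3^N$. Altogether,
\[
 \E\|(1-P)\cL e_n\|_\TV\le C^NK^{-\eta N/4}\sqrt{\log K}\,\br{n}.
\]
We have $\sum_nw(n)\br{n}\le2^N$ and $2c=\eta/5<\eta/4$. So the claim holds for all $N$ once $K$ is large.
\end{proof}

We call the weights \emph{good} for $h$ if
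\begin{equation}\label{e:good}
 \Xi\le K^{-cN}\qquad\text{and}\qquad\int|\Delta|^{-1/2}dm\le K^{-2N/5}.
\end{equation}
Recall that $c\le1/20$. By Proposition~\ref{p:leak}, Lemma~\ref{l:det}, and Markov's inequality, each condition fails with probability at most $\frac12K^{-cN}$ when $K$ is large. Adding constants to $h$ composes $f$ with a translation, which changes neither $\Xi$ nor $\Delta$.

\section{Linear response and backpropagation}\label{s:proofs}

\subsection{Linear response}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) By Lemma~\ref{l:smooth} and dominated convergence, each function $\gamma\mapsto(Q^t\sigma)(\Phi)$ is $C^p$. Its derivatives up to order $p$ are bounded by $C_*(1+t)^pK^{-4t}[\Phi]_p$. Sum over $t$.

(b) The operator $\cL$ does not increase total variation, and $Q$ does not increase $\|\cdot\|_0$. So \eqref{e:duhamel} and \eqref{e:good} give, for every $\mu\in\cB_0$,
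\begin{equation}\label{e:close}
 \|\cL^t\mu-Q^t\mu\|_\TV\le tK^{-cN}\|\mu\|_0 .
\end{equation}
Combine this with \eqref{e:conv}. The argument applies to signed $\mu$ as well, with $\rho$ replaced by $\mu(1)\rho$.

(c) Put $\Psi=\Phi-\rho(\Phi)$, so that $\rho(\Psi)=0$ and $[\Psi]\le2[\Phi]$. For $s,u\ge0$,
\[
 m\big(\Psi\circ f^s\cdot\Psi\circ f^{s+u}\big)=(\cL^s1)\big(\Psi\cdot\Psi\circ f^u\big).
\]
By \eqref{e:close}, replacing $\cL^s1$ with $Q^s1$ costs at most $sK^{-cN}[\Psi]^2$. We are left with $\mu(\Psi\circ f^u)$ for $\mu=\Psi\,Q^s1$, and $\|\mu\|_0\le[\Psi]$ by \eqref{e:peetre}. The signed version of (b) bounds this by $(2K^{-4u}+uK^{-cN})[\Psi]^2$. Expand the square in (c) and sum over $s+u<T$.
\end{proof}

\subsection{Backpropagation}

\begin{proof}[Proof of Theorem~\ref{t:back}]
Write $\mu_s=Q^s1$.

(a) By \eqref{e:good}, the set $E=\{|\Delta|\le K^{N/2}\}$ has measure at most $K^{-3N/20}$. Since $\sup|\mu_s|\le2^N$, the bound \eqref{e:close} gives
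\[
 m(f^{-s}E)\le2^NK^{-3N/20}+sK^{-cN}\le(s+1)K^{-cN}.
\]
Outside the union of these sets over $s<t$, we have $|\det(f^t)_*|\ge K^{Nt/2}$. Hence the largest singular value is at least $K^{t/2}$.

(b) The absolute row sums of $f_*$ are at most $CK\le\Lambda:=K^{5/4}$. The chain rule gives
\begin{equation}\label{e:crude}
 \sum_i\sup|\partial_i(\Phi\circ f^u)|\le C\Lambda^u[\Phi],\qquad
 \sup|G_u|\le C\Lambda^u[\Phi].
\end{equation}
For every $\gamma$, identity \eqref{e:duhamel} says that
\[
 m(\Phi\circ f^t)-\mu_t(\Phi)=\sum_{s+u=t-1}\int\mu_s\cdot\big((1-P)(\Phi\circ f^u)\big)\circ f\,dm .
\]
We may differentiate under the integral, since $|\delta\hat\mu_s(n)|\le C_*w(n)$ by Lemma~\ref{l:smooth}. Write $H=(1-P)\cL$ for the dense part. As $P$ commutes with $\partial_i$, the derivative of one summand is
\[
 (H\delta\mu_s)(\Phi\circ f^u)+(H\mu_s)(G_u)+\sum_i\big(H(X_i\mu_s)\big)\big(\partial_i(\Phi\circ f^u)\big).
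\]
The functions $\delta\mu_s$, $\mu_s$, and $X_i\mu_s$ all have $\cB_0$ norm at most $C_*$. By \eqref{e:good} and \eqref{e:crude}, this derivative is at most $C_*K^{-cN}\Lambda^u[\Phi]$ in modulus. Summing over $u$,
\[
 |m(G_t)-\delta\mu_t(\Phi)|\le C_*K^{5t/4-cN}[\Phi].
\]
Finally, $\rho-\mu_t=\sum_{s\ge t}Q^s\sigma$. So Lemma~\ref{l:smooth} gives
\[
 |\delta\rho(\Phi)-\delta\mu_t(\Phi)|\le C_*(1+t)K^{-4t}[\Phi]_1 .
\]

(c) Let $t$ be the least integer with $K^{-15t/4}\le\varepsilon$. Then $(1+t)K^{-4t}\le C_*\varepsilon$ and $\Lambda^t\le C_*\varepsilon^{-1/3}$. Since $K^{-cN}\le\varepsilon^2$, the bias in (b) is at most $C_*[\Phi]_1\varepsilon$. By \eqref{e:crude}, the standard deviation of the sample mean is at most $C_*[\Phi]\varepsilon^{-1/3+3/2}\le C_*[\Phi]\varepsilon$.
\end{proof}

\subsection{Applications and discussions}

We first show that the class is not hyperbolic, and that the error cannot be removed. Take a constant local dynamics $h=\theta\in\T^N$. Then $\Delta=K^N\det W\prod_jg'(x_j)$ vanishes on hypersurfaces, and there are also sinks.

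\begin{proposition}[sharpness]\label{p:sharp}
Let $K\ge K_0$. For all weights, there is a nonempty open set of biases $\theta$ for which $f$ has an attracting fixed point. For these biases, there is an observable with $[\Phi]=16$ such that the left side of Theorem~\ref{t:main}\textup{(c)} is at least $(CK)^{-N}$ for every $T$.
\end{proposition}

\begin{proof}
Let $z$ be a critical point of $g$, and put $\bar z=(z,\dots,z)$. Choose $\theta_i=z-Kg(z)\sum_jW_{ij}$. Then $f(\bar z)=\bar z$, and $\|f_*(x)\|\le C_1K|x-\bar z|$ in the maximum norm, where we may take $C_1\ge1$. So $f$ contracts the cube of radius $1/(2C_1K)$ around $\bar z$ into its interior. This persists for nearby $\theta$.

Take $\Phi(x)=\cos2\pi(x_1-z)$. It is at least $1/2$ on the cube, whereas $|\rho(\Phi)|\le K^{-4}\le1/4$ by \eqref{e:conv}. The cube therefore contributes at least $(C_1K)^{-N}/16$ to the integral.
\end{proof}

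The same good weights serve all biases, so Theorem~\ref{t:main} applies to these maps. For them, the least mean square error over all averaging times lies between $(CK)^{-N}$ and $CK^{-cN/2}$.

The response is small in $K$, but it does not disappear as $N$ grows. For example, take $g(x)=\sin2\pi x$, $h=\theta$, and $N\ge1/\eta$. Let $k$ be the $i$-th unit vector. Then $J=\cN(i)$, so $\rho=Q\rho$, Lemma~\ref{l:phase}, and \eqref{e:conv} give
\[
 \hat\rho(k)=e(-\theta_i)\prod_{j\in\cN(i)}J_0(2\pi KW_{ij})+O(K^{-D/2-4}),
\]
where $J_0$ is the Bessel function. Away from the zeros of $J_0$, this varies with $\theta_i$ by an amount of order $K^{-D/2}$. The error in Theorem~\ref{t:main} is exponentially smaller.

The function $\rho$ is an invariant probability density up to exponentially small errors. Indeed, $\|\cL\rho-\rho\|_\TV\le K^{-cN}$. Theorem~\ref{t:main}(b) with $\mu=1$ and $t=N$ shows that the negative part of $\rho$ has mass at most $(N+1)K^{-cN}$. The initial ensemble may also be sharply localized. A product of rescaled smooth bumps of width $K^{-c/10}$ has $\|\mu\|_0\le K^{cN/2}$ for large $K$, wherever it is centered.

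Finally, \cite{Ni} proposes to treat non-hyperbolic systems by adding as little noise as possible. Here exponentially rare noise suffices for a statement at infinite time. At each step, with probability $q=K^{-cN/2}$, replace the state by a uniform sample. The stationary measure of this chain is $\pi=q\sum_{t\ge0}(1-q)^t\cL^t1$. For good weights, Theorem~\ref{t:main}(b) gives
\[
 |\pi(\Phi)-\rho(\Phi)|\le\big(3q+K^{-cN}/q\big)[\Phi]=4K^{-cN/2}[\Phi].
\]

\section{A future direction: infinite time}\label{s:future}

We have not proved that the deterministic map has a physical measure near $\rho$, nor that its physical measures are differentiable. Mass which has leaked is never followed again. Proposition~\ref{p:sharp} shows that some mass can be trapped forever, and a sink might eventually absorb almost all of it. An exact statement at fixed $N$ and infinite time would presumably have to exclude the parameters with sinks. This is a higher-dimensional parameter exclusion problem, and our one-step average over the weights does not solve it.

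The proof also needs a large gain and a non-invertible map, and it needs \eqref{e:expand}. On a Euclidean lattice, a large set has only slightly more inputs than elements, so the gain in Lemma~\ref{l:expand} no longer pays for the sum over frequencies. Whether large Euclidean lattices with critical points satisfy Theorem~\ref{t:main} remains open.

\appendix

\section{Counting frequencies on a connected graph}

\begin{lemma}\label{l:count}
On a connected graph with $|\cN(j)|\le D$ for all $j$, and for every $L\ge1$,
\[
 \sum_{|k|\le L}\ \prod_{j=1}^N\frac1{\max(1,M_j)}\le C^N\log(2L).
\]
\end{lemma}

\begin{proof}
Put $\ell_i=0$ if $k_i=0$. Otherwise define $\ell_i$ by $2^{\ell_i-1}\le|k_i|<2^{\ell_i}$. At most $\prod_i2^{\ell_i}$ vectors $k$ have a given profile $\ell$. Let $\ell_j^*=\max_{i\in\cN(j)}\ell_i$, so that $\max(1,M_j)\ge2^{\ell_j^*-1}$. The sum is therefore at most
\[
 2^N\sum_\ell2^{-\sum_j(\ell_j^*-\ell_j)} .
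\]

Fix a rooted spanning tree. For an edge $\{i,j\}$ with $\ell_i\le\ell_j$, we have $\ell_j-\ell_i\le\ell_i^*-\ell_i$. Each vertex lies on fewer than $D$ edges, so
\[
 \sum_{\{i,j\}\text{ in the tree}}|\ell_i-\ell_j|\le D\sum_j(\ell_j^*-\ell_j).
\]
A profile is determined by its value at the root and its increments along the tree. The root value has at most $2+\log_2L$ possibilities. Each increment contributes a factor at most $\sum_{s\in\Z}2^{-|s|/D}\le C$.
\end{proof}

\end{document}
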